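\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\tE}{\widetilde{\mathbb E}}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\allowdisplaybreaks

\begin{document}

\title{\bf Optimal conditional limit theorems for intersections of high-dimensional Orlicz balls}
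\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
We compare the first $k$ coordinates of a uniform random point in an intersection of finitely many $n$-dimensional Orlicz balls with $k$ independent samples from the maximum entropy distribution. For arbitrary Orlicz functions and radii, and $2\le k\le n$, the total variation distance lies between constant multiples of $k/n$ and $\sqrt{k/n}$. Both bounds are attained, as is every power in between. Away from critical radii we find the exact asymptotics of the distance. For two balls this gives the conditional limit theorem of Fr\"uhwirth and Prochno without growth or integrability assumptions, without enlarging the conditioning event, for every $k=o(n)$, and with the exact location of both phase transitions.
\end{abstract}

\section{Introduction \& Main results}

The Poincar\'e--Maxwell--Borel lemma says that a few coordinates of a random point on a high-dimensional sphere are nearly independent Gaussians. Diaconis and Freedman \cite{DF87} showed that for $k$ out of $n$ coordinates the error in total variation is of order $k/n$, and Rachev and R\"uschendorf \cite{RR} extended this to $\ell_p$-spheres. Building on \cite{DF88}, Johnston and Prochno \cite{JP} obtained the rate $k/n$ for a single Orlicz ball, where the Gaussian is replaced by a Gibbs measure.

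Less is known when the point is also conditioned to lie in a second ball. Kim and Ramanan \cite{KR} proved a conditional limit theorem for $\ell_p$-spheres, and Fr\"uhwirth and Prochno \cite[Theorem B]{FP} proved the following for Orlicz functions $V_1,V_2$. Assume that $V_1/V_2\to\infty$ at infinity and that $\int V_1e^{-\beta V_2}<\infty$ for all $\beta>0$. Then, for $R$ up to some $\overline R$ and for fixed $k$, the first $k$ coordinates of a point in the $V_1$-ball, conditioned to lie in the $V_2$-ball of radius $R+\eps$, are weakly close to those of a point in the $V_2$-ball of radius $R$, as $n\to\infty$ and then $\eps\to0$. Their proof uses a Sanov-type large deviation principle and gives no rate.

There is related work in two directions. In the general theory of Gibbs conditioning, Csisz\'ar \cite{Cs} obtained convergence in relative entropy for fixed $k$ under convex constraints, Dembo and Zeitouni \cite{DZ} treated growing blocks and reached $k=o(n)$ under additional assumptions, and Nam \cite{Nam} studied several unbounded constraints. On the geometric side, volumes of Orlicz balls were computed in \cite{BW,KP}. The proportion of one ball that lies in another was studied in \cite{KP} and, with sharp asymptotics under smoothness and growth assumptions, in \cite{FP24}.

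In this work we find the optimal rate for any number of Orlicz balls, with no assumption on the functions or the radii. One might expect the rate $k/n$ of a single ball to persist. This is false, already for two $\ell_p$-balls. The difficulty comes from constraints that hold with equality in the limit but do not appear in the Gibbs density; under the limiting measure these need not have any moment beyond the first. We start from the exponential change of measure of \cite{BW,KP}. Log-concavity then yields a local limit theorem that needs neither smoothness nor moments, and the Hoeffding decomposition reduces the problem for $k$ coordinates to the problem for one.

\subsection{Main results}

An Orlicz function is a convex, even function $W:\R\to[0,\infty)$ that vanishes only at $0$. For $r>0$ and a probability measure $\mu$ on $\R$, we write
\[
\mathbb B^{n,W}_r:=\Big\{x\in\R^n:\sum_{i=1}^nW(x_i)\le rn\Big\},\qquad m_W(\mu):=\int W\,d\mu .
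\]
Fix Orlicz functions $V=(V_1,\dots,V_q)$ and radii $R=(R_1,\dots,R_q)\in(0,\infty)^q$. Let $\lambda^{(n,k)}$ be the law of the first $k$ coordinates of a uniform point in
\[
\K_n:=\mathbb B^{n,V_1}_{R_1}\cap\dots\cap\mathbb B^{n,V_q}_{R_q}.
\]
By Lemma \ref{lem:maxent}, a unique measure $\nu$ maximizes the entropy $h$ subject to $m_{V_j}(\nu)\le R_j$ for all $j$. It satisfies
\begin{equation}\label{eq:kkt}
\nu(dx)\propto e^{-\beta\cdot V(x)}dx,\qquad \beta_j\big(R_j-m_{V_j}(\nu)\big)=0\quad(1\le j\le q)
\end{equation}
for some nonzero $\beta\in[0,\infty)^q$. We call any such $\beta$ a multiplier; the Orlicz function $U:=\beta\cdot V$ does not depend on its choice. The $j$-th constraint is called
\begin{itemize}
\item \emph{active} if $\beta_j>0$ for some multiplier,
\item \emph{slack} if $m_{V_j}(\nu)<R_j$,
\item \emph{critical} otherwise.
\end{itemize}
Let $d\ge1$ be the dimension of the linear span of the active functions $V_j$, and put
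\[
D_{n,k}:=\dTV\big(\lambda^{(n,k)},\nu^{\otimes k}\big),\qquad \dTV(\mu,\mu'):=\sup_E|\mu(E)-\mu'(E)|.
\]
Throughout, $c,C\in(0,\infty)$ depend only on $V$ and $R$, all estimates are for $n\ge n_0(V,R)$, and $a\asymp b$ means $cb\le a\le Cb$.

Our first main result holds without any hypothesis.

\begin{thmalpha}\label{thm:A}
For all Orlicz functions $V_1,\dots,V_q$ and all radii $R_1,\dots,R_q$,
\[
c\,\frac kn\le D_{n,k}\le C\sqrt{\frac kn},\qquad 2\le k\le n,
\]
and the upper bound also holds for $k=1$. In particular, $D_{n,k}\to0$ if and only if $k/n\to0$. Moreover, $\vol_n(\K_n)\asymp n^{-d/2}e^{nh(\nu)}$.
\end{thmalpha}

The second result identifies the rate within this range. Let $Z_1,Z_2,\dots$ be independent with law $\nu$. For critical $j$ and for $\theta\in[0,1]$, set
\[
b_{j,n}:=\E\Big|\sum_{i=1}^n\big(V_j(Z_i)-R_j\big)\Big|,\qquad \Delta_d(\theta):=\dTV\big(\mathcal N(0,I_d),\mathcal N(0,(1-\theta)I_d)\big).
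\]
Some statements involve the condition
\begin{equation}\label{eq:L}
\int V_j\,U\,d\nu<\infty\qquad\text{for all }j. \tag{L}
\end{equation}
We put $\ell_n:=1$ if \eqref{eq:L} holds and $\ell_n:=\log n$ otherwise.

\begin{thmalpha}\label{thm:B}
Let $1\le k\le n$.
\begin{enumerate}
\item[(i)] If no constraint is critical, then $D_{n,k}\le C(k+\ell_n\sqrt k)/n$, and
\[
D_{n,k}=(1+o(1))\,\Delta_d(k/n)\qquad\text{whenever }k/\ell_n^2\to\infty .
\]
If in addition \eqref{eq:L} holds, then $D_{n,k}\asymp k/n$.
\item[(ii)] If $\int V_j^2\,d\nu<\infty$ for some critical $j$, then $D_{n,k}\asymp\sqrt{k/n}$.
\item[(iii)] If \eqref{eq:L} holds, then
\[
D_{n,k}\le C\Big(\frac kn+\sum_{j\text{ critical}}\frac{b_{j,k}}{b_{j,n}}\Big).
\]
If in addition $j$ is the only critical constraint and $\liminf_n\Prb[\sum_{i\le n}V_j(Z_i)>nR_j]>0$, then $D_{n,k}\asymp b_{j,k}/b_{j,n}$.
\end{enumerate}
\end{thmalpha}

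\begin{rem}
Case (i) is the typical one. If $j$ is critical, then $\nu$ is also the maximizer without the $j$-th constraint, so $R_j$ is determined by the other radii. As $\theta\to0$,
\begin{equation}\label{eq:Delta}
\Delta_d(\theta)\sim\frac\theta4\,\E|\chi^2_d-d|=\frac{(d/2)^{d/2}e^{-d/2}}{\Gamma(d/2)}\,\theta .
\end{equation}
For $d=1$ this is the constant $1/\sqrt{2\pi e}$ known from \cite{DF87,RR,JP}.
\end{rem}

\begin{rem}
For every $\alpha\in(1,2)$ there are two balls with $D_{n,k}\asymp(k/n)^{1/\alpha}$ (Example \ref{ex:stable}). Without \eqref{eq:L}, the factor $\log n$ in (i) cannot be replaced by any $o(\log n)$ (Example \ref{ex:log}). When there are critical constraints and all of them have infinite variance, we determine the exact order only under the assumptions of (iii). In the remaining such cases we have the bounds stated above and the implicit formula \eqref{eq:reduction}.
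\end{rem}

We now return to the setting of \cite{FP}. Let $\lambda^{(n,k)}_{r,W}$ be the $k$-marginal of the uniform distribution on $\mathbb B^{n,W}_r$, and let $\mu_{W,r}\propto e^{-\beta W}$ be the Gibbs measure with $m_W(\mu_{W,r})=r$. Take $q=2$ and radii $(1,R)$, where $R$ is now a number. Then $\lambda^{(n,k)}$ is the $k$-marginal of a uniform point in $\mathbb B^{n,V_1}_1$ conditioned to lie in $\mathbb B^{n,V_2}_R$. With $\sup\emptyset=0$, define
\[
R_-:=\sup\{r>0:m_{V_1}(\mu_{V_2,r})\le1\},\qquad R_+:=m_{V_2}(\mu_{V_1,1}).
\]

\begin{thmalpha}\label{thm:C}
Let $V_1,V_2$ be Orlicz functions that are not proportional. Then $0\le R_-<R_+\le\infty$, and the following hold for $1\le k\le n$.
\begin{enumerate}
\item[(i)] We have $\nu=\mu_{V_2,R}$ if and only if $R\le R_-$, and then $\dTV(\lambda^{(n,k)},\lambda^{(n,k)}_{R,V_2})\le C\sqrt{k/n}$. If $R<R_-$, this distance tends to $0$ even for $k=n$, and $D_{n,k}\asymp k/n$.
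\item[(ii)] If $R_-<R<R_+$, then $\nu\propto e^{-\beta_1V_1-\beta_2V_2}$ with $\beta_1,\beta_2>0$. Here $D_{n,k}\asymp k/n$, and $D_{n,k}\sim\Delta_2(k/n)$ as $k\to\infty$.
\item[(iii)] We have $\nu=\mu_{V_1,1}$ if and only if $R\ge R_+$, and then $\dTV(\lambda^{(n,k)},\lambda^{(n,k)}_{1,V_1})\le C\sqrt{k/n}$. If $R>R_+$, this distance tends to $0$ even for $k=n$.
\end{enumerate}
\end{thmalpha}

\begin{rem}
Theorems \ref{thm:A} and \ref{thm:C} contain \cite[Theorem B]{FP}. Indeed, the radius $\overline R$ constructed there is $R_-$, and $\nu$ is right-continuous in $R$ by Remark \ref{rem:cont}. For the third phase, \cite{FP} gives the sufficient condition $R\ge\widetilde R:=\sup\{m_{V_2}(\mu):m_{V_1}(\mu)\le1\}$; the exact threshold is $R_+$. For $V_1=x^2$ and $V_2=|x|$ we have $R_-=1/\sqrt2$, $R_+=\sqrt{2/\pi}$ and $\widetilde R=1$. In this example the rate is $\sqrt{k/n}$ at $R=R_\pm$ and $k/n$ at every other radius.
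\end{rem}

\section{Notation and Preliminaries}

\subsection{Notation}

For $y\in\R^q$ we write $y^j$ for its $j$-th coordinate and $y^I=(y^j)_{j\in I}$. Inequalities between vectors are coordinatewise, and $e_j$ is the $j$-th unit vector. The sets of active, critical and slack indices are $\cA,\cC,\cS$, and $\cB:=\cC\cup\cS$. We split $\cC=\cC_0\cup\cC_\infty$ according to whether $\int V_j^2d\nu$ is finite or infinite. With $m:=m_V(\nu)\in\R^q$ and $\delta:=R-m$, put
\[
Y_i:=V(Z_i)-m,\qquad S_n:=Y_1+\dots+Y_n,\qquad Y:=Y_1.
\]
Let $L\subseteq\R^q$ be the linear span of $\{V(x):x\in\R\}$. Its projection $L_\cA$ to $\R^\cA$ has dimension $d$. We set $\LL:=L_\cA\times\R^\cB\supseteq L$. Since $V$ is continuous, $V(0)=0$ and $\nu$ has a positive density, $Y$ takes values in $L$ and is not concentrated on a proper affine subspace of $L$. In particular, the covariance $\Sigma$ of $Y^\cA$ is invertible on $L_\cA$.

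\subsection{Orlicz functions \& Gibbs measures}

The first lemma is standard convex duality. As usual, $H(\cdot|\cdot)$ denotes relative entropy.

\begin{lem}\label{lem:maxent}
There is a pair $(\nu,\beta)$ with $\beta\in[0,\infty)^q\setminus\{0\}$ that satisfies \eqref{eq:kkt} and $m_V(\nu)\le R$. For any such pair, and any $\mu$ with a density and finite $m_V(\mu)$,
\begin{equation}\label{eq:entropy}
h(\mu)=h(\nu)-H(\mu|\nu)+\beta\cdot\big(m_V(\mu)-R\big).
\end{equation}
In particular, $\nu$ is the unique maximizer of $h$ subject to $m_V\le R$.
\end{lem}

\begin{proof}
Orlicz functions grow at least linearly, so $\Phi(\beta):=\log\int e^{-\beta\cdot V}+\beta\cdot R$ is finite and continuous on $[0,\infty)^q\setminus\{0\}$. It tends to $\infty$ as $\beta\to0$. If $\eta>0$ satisfies $V(\eta)\le R/2$, then $\Phi(\beta)\ge\log(2\eta)+\beta\cdot R/2$. Hence $\Phi$ has a minimizer $\beta$; let $\nu\propto e^{-\beta\cdot V}$. By monotone convergence, the right derivative of $\Phi$ in direction $e_j$ is $R_j-m_{V_j}(\nu)\in[-\infty,\infty)$. It is nonnegative by minimality. If $\beta_j>0$, it is a two-sided derivative and vanishes. Finally, \eqref{eq:entropy} follows by inserting the density of $\nu$ into $H(\mu|\nu)$.
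\end{proof}

The multipliers form a convex set, so we may fix one with $\beta_j>0$ for all $j\in\cA$. Then $|Y^\cA|\le C(1+U(Z_1))$, and this variable has an exponential moment.

\begin{lem}\label{lem:direction}
There is $y\in L$ with $y^\cA=0$ and $y^j<0$ for all $j\in\cC$.
\end{lem}

\begin{proof}
Otherwise the subspace $\{y^\cC:y\in L,\ y^\cA=0\}$ misses the open negative orthant, so it is orthogonal to some nonzero $\eta\in[0,\infty)^\cC$. Then $\eta\cdot y^\cC=\zeta\cdot y^\cA$ on $L$ for some $\zeta\in\R^\cA$. For small $t>0$, the vector $\beta+t(\eta-\zeta)$ is a multiplier that is positive at a critical index, a contradiction.
\end{proof}

\subsection{Basics from log-concavity and probability}

We use Pr\'ekopa's theorem \cite{Pre} that marginals of log-concave functions are log-concave. We also use Harris' inequality \cite{Har} that decreasing events of independent real variables are positively correlated, and the following fact.

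\begin{proposition}[{\cite[Proposition 2]{CS}}]\label{prop:CS}
If probability measures on $\R^d$ with log-concave densities $f_n$ converge weakly to a probability measure with a continuous density $f$, then $f_n\to f$ uniformly.
\end{proposition}

For an integrable random variable $\xi$ with independent copies $\xi_i$, put $\|\xi\|_{(k)}:=\E(\sum_{i\le k}\xi_i^2)^{1/2}$. This is a norm, it is monotone in $|\xi|$, and
\[
\sqrt k\,\|\xi\|_1\le\|\xi\|_{(k)}\le\min\{k\|\xi\|_1,\sqrt k\,\|\xi\|_2\}.
\]
Truncation shows that $\|\xi\|_{(k)}=o(k)$. Fatou's lemma shows that $\|\xi\|_{(k)}/\sqrt k\to\infty$ if $\xi\notin L^2$. The Marcinkiewicz--Zygmund inequality \cite[Section 10.3]{CT} states that, with absolute constants,
\begin{equation}\label{eq:MZ}
\E|\xi_1+\dots+\xi_k|\asymp\|\xi\|_{(k)}\qquad\text{if }\E\xi=0.
\end{equation}
Note also that $b_{j,n}$ is nondecreasing and subadditive in $n$.

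A symmetric function $g\in L^2$ of $Z_1,\dots,Z_N$ has an orthogonal Hoeffding decomposition $g=\sum_{I\subseteq[N]}u_{|I|}(Z_I)$, where the kernel $u_r$ integrates to zero in each of its $r$ variables \cite[Section 11.4]{vdV}. Conditioning on $Z_1,\dots,Z_k$ keeps exactly the terms with $I\subseteq[k]$. Since $\binom ks\le(k/N)^s\binom Ns$,
\begin{equation}\label{eq:hoeff}
\Big\|\sum_{I\subseteq[k],\,|I|\ge r}u_{|I|}(Z_I)\Big\|_2^2\le\Big(\frac kN\Big)^r\|g\|_2^2 .
\end{equation}
For $r=1$ this is the familiar bound behind the maximal correlation of partial sums, see \cite{DKS}.

\section{Proof of Theorem \ref{thm:A}}

For $t\in\LL$ define
\[
F_n(t):=\E\big[e^{-\beta\cdot(t-S_n)}\one_{\{S_n\le t\}}\big]=e^{-nh(\nu)-\beta\cdot t}\vol_n\Big\{x:\sum_{i=1}^nV(x_i)\le nm+t\Big\}.
\]
By Pr\'ekopa's theorem $F_n$ is log-concave, and it is nondecreasing in $t^\cB$. As $\beta\cdot\delta=0$,
\begin{equation}\label{eq:density}
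\vol_n(\K_n)=e^{nh(\nu)}F_n(n\delta),\qquad g_{n,k}:=\frac{d\lambda^{(n,k)}}{d\nu^{\otimes k}}(Z_1,\dots,Z_k)=\frac{F_{n-k}(n\delta-S_k)}{F_n(n\delta)}.
\end{equation}
We write $\tE[\,\cdot\,]:=\E[g_{n,n}\,\cdot\,]$. Under $\tE$, the vector $(Z_1,\dots,Z_n)$ is uniform on $\K_n$.

To estimate $F_n$, we first need two lemmas on the critical constraints of infinite variance.

\begin{lem}\label{lem:harris}
We have $\Prb[S_n^j\le-b_{j,n}/4\text{ for all }j\in\cC_\infty]\ge e^{-2q}$.
\end{lem}

\begin{proof}
The events are decreasing in $(|Z_1|,\dots,|Z_n|)$, so by Harris' inequality it suffices to bound each probability below by $e^{-2}$. Fix $j$, and let $b=b_{j,n}$ and $\Psi(t)=\Prb[S_n^j\le t]$. Then $\Psi$ is continuous, and log-concave by Pr\'ekopa's theorem. Jensen's inequality gives the Gr\"unbaum-type bound $\log\Psi(0)\ge\E\log\Psi(S_n^j)=-1$. If $\Psi(-b/4)<e^{-2}$, concavity gives $\log\Psi(-t)\le-1-4t/b$ for $t\ge b/4$. This leads to the contradiction
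\[
\frac b2=\int_0^\infty\Psi(-t)\,dt\le\frac b4+e^{-2}\,\frac b4. \qedhere
\]
\end{proof}

Let $J:=\cA\cup\cC_0$, and let $G$ be a centered Gaussian vector with the covariance of $Y^J$.

\begin{lem}\label{lem:indep}
Let $E_n=\{S_n^{\cC_\infty}\le s_n\}$ with arbitrary $s_n$. For every bounded Lipschitz function $f$,
\[
\E\big[f(S_n^J/\sqrt n)\one_{E_n}\big]-\Prb[E_n]\,\E f(G)\longrightarrow0.
\]
\end{lem}

\begin{proof}
Fix $M>0$ and let $\mathcal G$ be generated by the variables $Z_i\one_{\{|Z_i|>M\}}$. Put $\bar Y_i:=Y_i-\E[Y_i|\mathcal G]$ and $\bar S_n:=\sum_{i\le n}\bar Y_i$. Given $\mathcal G$, the vector $\bar S_n$ is a sum of $\#\{i\le n:|Z_i|\le M\}$ bounded, centered, independent and identically distributed vectors. So the conditional law of $\bar S_n/\sqrt n$ converges almost surely to that of a centered Gaussian $G_M$ with the covariance of $\bar Y_1$.

For $j\in\cC_\infty$, the variance of $G_M^j$ tends to $\infty$ with $M$. Since $S_n-\bar S_n$ is $\mathcal G$-measurable, letting $n\to\infty$ and then $M\to\infty$ shows that
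\[
\sup_t\Prb\big[|S_n^j-t|\le K\sqrt n\big]\longrightarrow0\qquad\text{for every }K>0.
\]
Now fix $M$ again. As $\bar S_n/\sqrt n$ is tight, $E_n$ differs from the event $\{(S_n-\bar S_n)^{\cC_\infty}\le s_n\}\in\mathcal G$ by a set of probability $o(1)$. Hence the claim holds with $\bar S_n^J$ and $G_M^J$ in place of $S_n^J$ and $G$. Finally, $\|(S_n-\bar S_n)^J\|_2/\sqrt n=\|(Y_1-\bar Y_1)^J\|_2\to0$ and $G_M^J\to G$ in law as $M\to\infty$.
\end{proof}

Let $\varphi$ be the density of $G^\cA$ on $L_\cA$, and let $\kappa:=\int_{L_\cA}e^{-\beta^\cA\cdot a}\one_{\{a\ge0\}}da$. This integral is finite because $\beta_j>0$ on $\cA$. It is positive because $V^\cA(1)\in L_\cA$ has positive coordinates.

\begin{proposition}\label{prop:LLT}
Let $s_n\in\R^\cB$ satisfy $s_n^{\cC_0}/\sqrt n\to z$, $s_n^j\ge-b_{j,n}/4$ for $j\in\cC_\infty$, and $\liminf s_n^j/n>0$ for $j\in\cS$. Put $\pi_n:=\Prb[S_n^{\cC_\infty}\le s_n^{\cC_\infty}]\ge e^{-2q}$. Then, uniformly in $a\in L_\cA$,
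\[
\pi_n^{-1}n^{d/2}F_n(\sqrt n\,a,s_n)\longrightarrow\kappa\,\varphi(a)\,\Prb[G^{\cC_0}\le z\mid G^\cA=a],
\]
and the limit is positive and continuous in $a$. Likewise, $n^{d/2}F_n(\sqrt n\,a,\infty)\to\kappa\varphi(a)$ uniformly, where $\infty$ means that the constraints in $\cB$ are dropped. In particular, $\sup_\LL F_n\le Cn^{-d/2}$.
\end{proposition}

\begin{proof}
Write $G^{\cC_0}=TG^\cA+G'$ with $T$ linear and $G'$ independent of $G^\cA$. The support of $G'$ is a subspace that contains $\{y^{\cC_0}:y\in L,\ y^\cA=0\}$. By Lemma \ref{lem:direction}, the log-concave function $w\mapsto\Prb[G'\le w]$ is positive everywhere, and hence continuous. So the limit is positive and continuous.

Let $\mathcal E$ be independent of $S_n$, with density $\kappa^{-1}e^{-\beta^\cA\cdot a}\one_{\{a\ge0\}}$ on $L_\cA$. The log-concave function $a\mapsto(\kappa\pi_n)^{-1}n^{d/2}F_n(\sqrt n\,a,s_n)$ is the density of the finite measure
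\[
\pi_n^{-1}\,\Prb\big[(S_n^\cA+\mathcal E)/\sqrt n\in\cdot\,,\ S_n^\cB\le s_n\big].
\]
By Lemmas \ref{lem:harris} and \ref{lem:indep}, and the law of large numbers for the slack coordinates, this measure converges weakly to $\Prb[G^\cA\in\cdot\,,\,G^{\cC_0}\le z]$. After normalizing the masses, Proposition \ref{prop:CS} gives the first claim. The second follows in the same way from the central limit theorem.
\end{proof}

\begin{lem}\label{lem:basic}
Let $\phi_n:=g_{n,1}-1$, viewed as a function on $\R$. Then $F_n(n\delta)\asymp n^{-d/2}$ and $\tE|S_n^\cA|^2\le C$. For $k\le n/2$,
\begin{equation}\label{eq:levels}
\|g_{n,k}-1\|_2\le C\sqrt{\frac kn},\qquad\Big\|g_{n,k}-1-\sum_{i\le k}\phi_n(Z_i)\Big\|_2\le C\,\frac kn .
\end{equation}
\end{lem}

\begin{proof}
The first claim is Proposition \ref{prop:LLT} with $s_n=n\delta^\cB$. Together with \eqref{eq:density}, it shows that $g_{n,N}\le C$ for $N=\lfloor n/2\rfloor$. Since $g_{n,k}=\E[g_{n,N}|Z_1,\dots,Z_k]$, the bounds \eqref{eq:levels} are \eqref{eq:hoeff} with $r=1$ and $r=2$.

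The density of $\mathcal E$ is bounded below on some ball. So $F_n(\cdot,\infty)\le Cn^{-d/2}$ implies $\Prb[S_n^\cA\in Q]\le Cn^{-d/2}$ for every unit cube $Q\subseteq L_\cA$. Since $g_{n,n}\le Cn^{d/2}e^{-c|S_n^\cA|}$, summing over a partition into unit cubes gives $\tE|S_n^\cA|^2\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The volume estimate follows from \eqref{eq:density} and Lemma \ref{lem:basic}. As $D_{n,k}\le1$ is nondecreasing in $k$, we may assume $k\le n/2$, here and in all later estimates up to constants. The upper bound follows from $2D_{n,k}=\|g_{n,k}-1\|_1$ and \eqref{eq:levels}.

For the lower bound, let $v_i:=\beta\cdot Y_i$. This variable is nondegenerate and has all moments. By exchangeability,
\[
n\,\tE v_1^2+n(n-1)\,\tE v_1v_2=\tE(\beta\cdot S_n)^2\le C,
\]
and $\tE v_1^2\to\E v_1^2>0$ by \eqref{eq:levels}. Hence $\tE v_1v_2\le-c/n$. Let $k\ge2$, split $[k]$ into sets $I_1,I_2$ of size at least $k/3$, and put $T_l:=|I_l|^{-1/2}\sum_{i\in I_l}v_i$. Then
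\[
\E[(g_{n,k}-1)T_1T_2]=\sqrt{|I_1||I_2|}\;\tE v_1v_2\le-c\,k/n .
\]
Let $T_l'$ be $T_l\one_{\{|T_l|\le M\}}$ minus its mean. Since $\E T_l^4\le C$, we have $\|T_1T_2-T_1'T_2'\|_2\le C/M$. Both products are orthogonal to every function of a single $Z_i$. The second bound in \eqref{eq:levels} therefore gives
\[
4M^2\|g_{n,k}-1\|_1\ge\big|\E[(g_{n,k}-1)T_1'T_2']\big|\ge\Big(c-\frac CM\Big)\frac kn .
\]
A large fixed $M$ completes the proof.
\end{proof}

Combining this lower bound with \eqref{eq:levels} and \eqref{eq:MZ}, we obtain, in full generality,
\begin{equation}\label{eq:reduction}
D_{n,k}\asymp\frac kn+\|\phi_n(Z_1)\|_{(k)},\qquad 2\le k\le n/2 .
\end{equation}
The upper estimate also holds for $k=1$.

\section{Proof of Theorem \ref{thm:B}}

By \eqref{eq:reduction}, we need to understand the one-dimensional marginal. We have $\phi_n(Z_1)=\psi(Y)-1$, where
\[
\psi(y):=F_{n-1}(n\delta-y)/F_n(n\delta),\qquad y\in\LL .
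\]
This function is log-concave, bounded by $C$, and nonincreasing in $y^\cB$. We begin with a smoothing estimate, proved by the splitting behind the Mineka coupling \cite{Lin}.

\begin{lem}\label{lem:smooth}
For $y\in L$, the laws of $S_n$ and $S_n+y$ are at total variation distance at most $C(1+|y|)/\sqrt n$.
\end{lem}

\begin{proof}
Let $r=\dim L$. The right derivative $V'$ is right-continuous and its values span $L$. Hence there is a box in $\R^r$ on which the Lipschitz map $x\mapsto\sum_{i\le r}V(x_i)\in L$ has nonzero Jacobian almost everywhere. By the area formula, the law $\mu$ of $S_r$ dominates $f(w)\,dw$ for some nonzero $f\ge0$ on $L$. By continuity of translations in $L^1$, there are $\eta,\eps>0$ such that $\min\{f,f(\cdot+y)\}$ has mass at least $\eps$ whenever $|y|\le\eta$. For such $y$,
\[
\mu=\eps\,\mu'*\tfrac12(\delta_0+\delta_y)+(1-\eps)\mu''
\]
with probability measures $\mu',\mu''$, where $\delta_0,\delta_y$ are Dirac masses. Thus $S_n$ can be realized so that, given $M\sim\mathrm{Bin}(\lfloor n/r\rfloor,\eps)$, it contains an independent summand $y\cdot\mathrm{Bin}(M,\frac12)$. The distance is therefore at most $C\,\E(M+1)^{-1/2}\le C/\sqrt n$. For larger $y$, use the triangle inequality.
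\end{proof}

For slack $j$ we set $b_{j,n}:=n$, and we define
\[
b_n^*:=\min\Big\{n,\min_{j\in\cB}b_{j,n}\Big\},\qquad\omega(y):=\min\Big\{1,\sum_{j\in\cB}\frac{|y^j|}{b_{j,n}}\Big\}.
\]

\begin{proposition}\label{prop:one}
For all $y\in\LL$,
\[
|\psi(y)-1|\le C\Big(\omega(y)+\ell_n\frac{1+|y^\cA|^2}{b_n^*}\Big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the inactive coordinates.} We have $b_{j,n}\le2b_{j,n-1}$, and $b_{j,n}\le C\sqrt n$ for $j\in\cC_0$. So Proposition \ref{prop:LLT} and monotonicity give a fixed $\eps>0$ such that $\psi(y)\ge c$ whenever $|y^\cA|\le\sqrt n$ and $y^j\le2\eps b_{j,n}$ for all $j\in\cB$. On this set $\log\psi$ is bounded, concave, and nonincreasing in $y^\cB$. Hence its slope in direction $j$ is $O(1/b_{j,n})$ on the smaller set where $y^j\le\eps b_{j,n}$ for all $j\in\cB$. Using $0\le\psi\le C$ outside the smaller set, we get
\begin{equation}\label{eq:step1}
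|\psi(y)-\psi(y^\cA,0)|\le C\big(\omega(y)+|y^\cA|^2/n\big),\qquad y\in\LL .
\end{equation}

\emph{Step 2: the active coordinates.} Write $F_{n-1}=F_r*\mu*\mu$, where $\mu$ is the law of $S_{\lfloor n/3\rfloor}$ and $r=n-1-2\lfloor n/3\rfloor$. We place one difference on each factor $\mu$, and use Lemma \ref{lem:smooth} and $F_r\le Cn^{-d/2}$. This gives
\[
|\psi(y+y')-\psi(y)-\psi(y')+\psi(0)|\le C(1+|y|)(1+|y'|)/n,\qquad y,y'\in L.
\]
Next we apply a doubling argument in the manner of Hyers \cite{Hy}. Fix a linear map $\sigma:L_\cA\to L$ with $(\sigma a)^\cA=a$, and an orthonormal basis of $L_\cA$. Choose $\xi\in L_\cA$ so that
\[
f(a):=\psi(\sigma a)-\psi(0)-\xi\cdot a
\]
vanishes on this basis. Then $|f(a+a')-f(a)-f(a')|\le C(1+|a|)(1+|a'|)/n$. Let $\{a\}$ be the reduction of $a$, modulo the lattice generated by the basis, to the unit cube $Q$. Adding or subtracting one basis vector at a time gives $|f(a)-f(\{a\})|\le C(1+|a|^2)/n$. For $a\in Q$ we obtain $2f(a)=f(\{2a\})+O(1/n)$. Since $f$ is bounded on $Q$, it follows that $\sup_Q|f|\le C/n$. Therefore $|f(a)|\le C(1+|a|^2)/n$ for all $a$.

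Now apply \eqref{eq:step1} to $y$ and to $\sigma y^\cA$, and note that $\omega(\sigma a)\le C|a|/b_n^*$. We arrive at
\[
\psi(y)=\psi(0)+\xi\cdot y^\cA+\rho(y),\qquad|\rho(y)|\le C\big(\omega(y)+(1+|y^\cA|^2)/b_n^*\big).
\]

\emph{Step 3: the coefficients.} From $\E\psi(Y)=1$ we get $|\psi(0)-1|\le\E|\rho(Y)|\le C/b_n^*$. By exchangeability and Lemma \ref{lem:basic},
\begin{equation}\label{eq:pin}
\E[\psi(Y)Y^\cA]=\tfrac1n\,\tE S_n^\cA=O(1/n).
\end{equation}
Hence $|\Sigma\xi|\le C/b_n^*+C\,\E[\omega(Y)|Y^\cA|]$. Under \eqref{eq:L}, the last expectation is at most $C/b_n^*$. In general, it is at most
\[
K\log n\,\E\,\omega(Y)+\E\big[|Y^\cA|\one_{\{|Y^\cA|>K\log n\}}\big]\le C\log n/b_n^*
\]
for a large fixed $K$, because $|Y^\cA|$ has an exponential moment. Thus $|\xi|\le C\ell_n/b_n^*$.
\end{proof}

Taking norms in Proposition \ref{prop:one} gives
\begin{equation}\label{eq:first}
\|\phi_n(Z_1)\|_{(k)}\le C\Big(\sum_{j\in\cB}\frac{\|Y^j\|_{(k)}}{b_{j,n}}+\frac{\ell_n\sqrt k}{b_n^*}\Big).
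\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:B}(i)]
Here $b_{j,n}=b_n^*=n$, so the upper bound follows from \eqref{eq:reduction} and \eqref{eq:first}.

Under \eqref{eq:L}, the lower bound remains to be proved only for $k=1$. The set $(1-\frac1n)\K_n$ carries at least a quarter of the volume of $\K_n$, and by convexity $\beta\cdot S_n\le-\beta\cdot R$ on it. Also $\beta\cdot S_n\le0$ on all of $\K_n$. Hence, with $v=\beta\cdot Y$,
\[
\E[\phi_n(Z_1)v]=\tfrac1n\,\tE[\beta\cdot S_n]\le-c/n.
\]
By Proposition \ref{prop:one}, $n|\phi_n(Z_1)v|$ is dominated by an integrable variable that does not depend on $n$. Truncating $v$ at a large constant gives $\|\phi_n(Z_1)\|_1\ge c/n$.

For the asymptotics we may pass to a subsequence with $k/n\to\theta\in[0,1]$. Put $\hat Y_i:=\Sigma^{-1/2}Y_i^\cA$ and $\hat S_k:=k^{-1/2}\sum_{i\le k}\hat Y_i$. Let
\[
p_\theta(x):=(1-\theta)^{-d/2}\exp\Big(-\frac{\theta|x|^2}{2(1-\theta)}\Big)
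\]
be the density of $\mathcal N(0,(1-\theta)I_d)$ with respect to $\mathcal N(0,I_d)$. Differentiating at $\theta=0$ gives \eqref{eq:Delta}.

Let $0<\theta<1$. With probability tending to $1$, the vector $(n\delta-S_k)^\cS$ lies between $n\delta^\cS/2$ and $2n\delta^\cS$. So \eqref{eq:density}, monotonicity and Proposition \ref{prop:LLT} show that $g_{n,k}-p_\theta(\hat S_k)\to0$ in probability. Both terms are bounded, so
\begin{equation}\label{eq:L2}
\|g_{n,k}-p_\theta(\hat S_k)\|_2\longrightarrow0.
\end{equation}
The central limit theorem now gives $D_{n,k}\to\Delta_d(\theta)$. The case $\theta=1$ follows by monotonicity in $k$, since $\Delta_d(\theta)\to1$ as $\theta\to1$.

Let $\theta=0$ and $N=\lfloor n/2\rfloor$. Denote by $u_2$ and $\tilde u_2$ the second Hoeffding kernels of $g_{n,N}$ and $p_{1/2}(\hat S_N)$. By \eqref{eq:L2} applied to $N$, we have $\binom N2\|u_2-\tilde u_2\|_2^2\to0$. The function $p_{1/2}$ has bounded derivatives. Taylor expansion in $(\hat Y_1+\hat Y_2)/\sqrt N$ around $W:=N^{-1/2}\sum_{i=3}^N\hat Y_i$ gives, in $L^2$,
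\[
\tilde u_2(Z_1,Z_2)=N^{-1}\big\langle\E[\nabla^2p_{1/2}(W)]\,\hat Y_1,\hat Y_2\big\rangle+O(N^{-3/2}).
\]
The central limit theorem and Gaussian integration by parts give $\E\nabla^2p_{1/2}(W)\to-\frac12I_d$. Hence $u_2(Z_1,Z_2)=-\langle\hat Y_1,\hat Y_2\rangle/n+o(1/n)$ in $L^2$.

The Hoeffding terms of $g_{n,k}$ of order at least three contribute $O((k/n)^{3/2})$, by \eqref{eq:hoeff}. The terms of order one contribute $o(k/n)$ in $L^1$. This follows from \eqref{eq:MZ} and \eqref{eq:first}, because $\|Y^j\|_{(k)}=o(k)$ and $\ell_n=o(\sqrt k)$. Therefore, in $L^1$,
\[
g_{n,k}-1=-\frac k{2n}\Big(|\hat S_k|^2-\frac1k\sum_{i\le k}|\hat Y_i|^2\Big)+o(k/n).
\]
The bracket is bounded in $L^2$ and converges in law to $\chi_d^2-d$. Thus $D_{n,k}\sim\frac k{4n}\E|\chi_d^2-d|\sim\Delta_d(k/n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(ii)]
Only the lower bound is needed. Let $j\in\cC_0$. We have $S_n^j\le0$ on $\K_n$, and by Proposition \ref{prop:LLT},
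\[
\tE\one_{\{S_n^j\le-\sqrt n\}}=F_n(n\delta-\sqrt n\,e_j)/F_n(n\delta)\ge c.
\]
So $\tE S_n^j\le-c\sqrt n$. For $T_k:=S_k^j/\sqrt k$, exchangeability gives $\E[(g_{n,k}-1)T_k]\le-c\sqrt{k/n}$. By \eqref{eq:levels},
\[
M\|g_{n,k}-1\|_1\ge\big(c-C\|T_k\one_{\{|T_k|>M\}}\|_2\big)\sqrt{k/n}.
\]
The family $(T_k^2)$ is uniformly integrable, so a large fixed $M$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(iii)]
For critical $j$ we have $\|Y^j\|_{(k)}\asymp b_{j,k}\ge c\sqrt k$. So the upper bound follows from \eqref{eq:reduction} and \eqref{eq:first}.

Now let $\cC=\{j\}$ and write $b_n=b_{j,n}$, so that $b_n\asymp b_n^*$. Subadditivity gives $k/n\le2b_k/b_n$, and it remains to prove the lower bound. By (ii), we may assume $j\in\cC_\infty$.

By assumption $\Prb[S_{n-1}^j\le0]\le1-c$, while $\Prb[S_{n-1}^j\le Kb_n]\ge1-1/K$ by Markov's inequality. Consider a point $y$ with $|y^\cA|\le\sqrt n$, $y^j=0$ and $y^\cS=-m^\cS$. For a large fixed $K$, Proposition \ref{prop:LLT} gives $\psi(y)\ge c$ and $\psi(y-Kb_ne_j)\ge(1+c)\psi(y)$. By log-concavity, for $s\ge0$,
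\[
\psi(y+se_j)\le\psi(y)e^{-cs/b_n}\le\psi(y)-c\min\{1,s/b_n\}.
\]
Proposition \ref{prop:one} gives $\psi(y)\le1+C(1+|y^\cA|^2)/b_n$. Since $Y^\cS\ge-m^\cS$, monotonicity shows that
\begin{equation}\label{eq:lower}
b_n|\phi_n(Z_1)|\ge c\min\{|Y^j|,b_n\}-C(1+|Y^\cA|^2)
\end{equation}
when $Y^j\ge0$ and $|Y^\cA|\le\sqrt n$. After enlarging $C$, the right side is negative in all other cases, because $Y^j\ge-R_j$ and $b_n\le Cn$. So \eqref{eq:lower} always holds.

As $Y^j\notin L^2$ and $|Y^\cA|^2\in L^2$, the right side of \eqref{eq:lower} exceeds $1$ on a fixed event of positive probability once $n$ is large. Hence $D_{n,k}\ge D_{n,1}\ge c/b_n$, which settles bounded $k$.

For large $k$, note that $\E\max_{i\le n}|Y_i^j|\le Cb_n$ by \eqref{eq:MZ}. If $K$ is large and $t\ge Kb_n$, then $\Prb[\max_i|Y_i^j|>t]\le\frac12$, and so $n\Prb[|Y^j|>t]\le2\Prb[\max_i|Y_i^j|>t]$. Integrating in $t$ gives $\E(|Y^j|-Kb_n)_+\le Cb_n/n$. Since $K\min\{|Y^j|,b_n\}\ge|Y^j|-(|Y^j|-Kb_n)_+$, inequality \eqref{eq:lower} yields
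\[
\|\phi_n(Z_1)\|_{(k)}\ge\frac{c\,b_k-C\sqrt k}{b_n}-C\,\frac kn .
\]
Finally $b_k/\sqrt k\to\infty$, and \eqref{eq:reduction} completes the proof.
\end{proof}

In both of the following examples $V_2=|x|$, the radii are $(1,1)$, and $\nu(dx)=\frac12e^{-|x|}dx$.

\begin{ex}\label{ex:stable}
Let $\alpha\in(1,2)$ and $V_1(x)=(\alpha-1)(e^{|x|/\alpha}-1)$. Then $m_{V_1}(\nu)=1$, the first constraint is critical, and \eqref{eq:L} holds. The variable $V_1(Z_1)$ has a Pareto tail of index $\alpha$. So $n^{-1/\alpha}S_n^1$ converges to a centered, spectrally positive stable law, $\Prb[S_n^1\le0]\to1/\alpha$, and $b_{1,n}\asymp n^{1/\alpha}$. Theorem \ref{thm:B}(iii) gives $D_{n,k}\asymp(k/n)^{1/\alpha}$.

Proposition \ref{prop:LLT} also gives $\vol_n(\K_n)/\vol_n(\mathbb B^{n,V_2}_1)\to1/\alpha$. Thus the limit $1/2$ at the critical radius, stated in the preprint \cite{FP24}, requires a moment assumption.
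\end{ex}

\begin{ex}\label{ex:log}
Let $0=x_0<x_1<\dots$ grow rapidly, and let
\[
V_1(x)=\sum_{l\ge0}2^{-l-2}e^{x_l}(|x|-x_l)_+.
\]
Then $m_{V_1}(\nu)=\frac12$, so no constraint is critical. For $n=\lfloor2^{-l-2}e^{x_l}\rfloor$, all coordinates of points in $\K_n$ are bounded by $t:=x_l+1$, so $\phi_n=-1$ outside $[-t,t]$. By \eqref{eq:pin},
\[
\int_{-t}^t\phi_n(x)(|x|-1)\,\nu(dx)\ge te^{-t}-\frac Cn\ge\frac{c\,2^{-l}\log n-C}n .
\]
Put $\tau=2D_{n,1}$, which tends to $0$. There are points in $[0,1]$ and in $[2,3]$ at which $|\phi_n|\le C\tau$. The function $\log(1+\phi_n)$ is concave on $[0,\infty)$ by Pr\'ekopa's theorem, so it is at most $C\tau x$ for $x\ge3$. Hence the integral above is at most $C\tau$, and
\[
nD_{n,1}\ge c\,2^{-l}\log n-C.
\]
Given any sequence $1\le w_n=o(\log n)$, we can choose each $x_l$ so large that $w_n\le4^{-l}\log n$ for the corresponding $n$. Then $nD_{n,1}/w_n$ is unbounded.
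\end{ex}

\section{Proof of Theorem \ref{thm:C}}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Write $\mu_{V_2,r}\propto e^{-\gamma(r)V_2}$. The mean of $V_2$ is continuous and strictly decreasing in $\gamma$, and takes all positive values by Lemma \ref{lem:maxent}. So $\gamma$ is a continuous decreasing bijection of $(0,\infty)$.

Consider $f(r):=m_{V_1}(\mu_{V_2,r})\in(0,\infty]$. For $r<r'$, the density $d\mu_{V_2,r'}/d\mu_{V_2,r}$ is strictly increasing in $|x|$. Hence $f$ is nondecreasing, and strictly increasing where it is finite. It is left-continuous by monotone convergence. It tends to $\infty$ with $r$, because the mass of every compact set tends to $0$. Thus $R_-<\infty$ and $\{f\le1\}=(0,R_-]$.

By Lemma \ref{lem:maxent}, there is a multiplier with $\beta_1=0$ if and only if $\mu_{V_2,R}$ satisfies the first constraint. This is equivalent to $R\le R_-$, and to $\nu=\mu_{V_2,R}$. In the same way, there is a multiplier with $\beta_2=0$ if and only if $R\ge R_+$, which is equivalent to $\nu=\mu_{V_1,1}$. Both cannot occur for the same $R$, since $V_1$ and $V_2$ are not proportional. Hence $R_-<R_+$.

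If $R_-<R<R_+$, both constraints are active, $d=2$, and \eqref{eq:L} holds. So (ii) follows from Theorem \ref{thm:B}(i).

The bounds $C\sqrt{k/n}$ in (i) and (iii) follow by applying Theorem \ref{thm:A} to the intersection and to the single ball. If $R<R_-$ or $R>R_+$, one constraint is active and the other is slack. By Proposition \ref{prop:LLT}, the proportion of the active ball that lies in $\K_n$ is
\[
F_n(0,n\delta^\cS)/F_n(0,\infty)\longrightarrow1.
\]
This proves the claims for $k=n$. Finally, for $R<R_-$ we have $\gamma(R)>\gamma(R_-)$, and so
\[
\int V_1V_2\,e^{-\gamma(R)V_2}\le C\int V_1e^{-\gamma(R_-)V_2}<\infty.
\]
Thus \eqref{eq:L} holds, and $D_{n,k}\asymp k/n$ by Theorem \ref{thm:B}(i).
\end{proof}

\begin{rem}\label{rem:cont}
Let $\nu_\eps$ be the maximizer for the radii $(1,R+\eps)$. Since $h(\nu_\eps)\ge h(\nu)$, identity \eqref{eq:entropy} gives $H(\nu_\eps|\nu)\le\beta_2\eps$. Hence $\nu_\eps\to\nu$ in total variation as $\eps\downarrow0$. So the iterated limit of \cite{FP} exists for every $R$ and equals $\nu^{\otimes k}$.
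\end{rem}

\end{document}
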